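# Shards and the primitive Eulerian polynomial: a descent formula for all simplicial arrangements, and real roots in type D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bastidas, Hohlweg and Saliola expressed the primitive Eulerian polynomial of a *sharp* simplicial arrangement as a descent polynomial, for a matched choice of base region and generic halfspace. We prove a descent formula for every simplicial arrangement, every base region and every generic halfspace. It specializes to theirs term by term, refines flat by flat, and also covers some non-simplicial arrangements. We also prove their conjecture that the primitive Eulerian polynomial of every real reflection arrangement is real-rooted.

## 1. Introduction

Let $\mathcal A$ be a finite arrangement of linear hyperplanes in a real vector space $V$. Order its flats by inclusion, with minimum $\bot$ and Möbius function $\mu$. The *primitive Eulerian polynomial* [BHS] is
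$$P_{\mathcal A}(z)=\sum_X|\mu(\bot,X)|\,(z-1)^{\operatorname{codim}X}.$$

Regions and faces are closed. Fix a base region $B$. In the *weak order*, $C\le D$ if every hyperplane separating $C$ from $B$ also separates $D$ from $B$. A *descent facet* of $C$ is a facet whose hyperplane separates $C$ from $B$, and $\operatorname{des}C$ is the number of descent facets. A closed halfspace $\mathfrak h$ is *generic* if its boundary contains $\bot$ and no other flat.

### Previous results

The coefficients of $P_{\mathcal A}$ are nonnegative for simplicial $\mathcal A$, by an algebraic argument [Ba, BHS]. To my knowledge, the strongest combinatorial interpretation is the following. A simplicial arrangement is *sharp* if all dihedral angles of its regions are at most $\pi/2$.

**Theorem A** [BHS]. *Let $\mathcal A$ be sharp, let $v$ be interior to $B$, and suppose that $\mathfrak h=\{x:\langle v,x\rangle\le0\}$ is generic. Then*
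$$P_{\mathcal A}(z)=\sum_{C\subseteq\mathfrak h}z^{\operatorname{des}C}.\tag{1}$$

Their proof uses sharpness to show that the regions in $\mathfrak h$ form an upper set of the weak order. A related shellability theorem in [EMR] also assumes a metric condition.

It is conjectured in [BHS, §9] that $P_{\mathcal A}$ is real-rooted for every real reflection arrangement. That paper establishes this in rank at most 3, in types A and B, and in the exceptional types. Type $D_n$ was checked by computer for $n\le300$. The arrangements $\mathcal D_{n,k}$, obtained by adding $k$ coordinate hyperplanes to type $D_n$, were checked for $n\le150$.

### New results

For a flat $Y$, let $\mathcal A_Y$ consist of the hyperplanes containing $Y$, and let $C_Y$ be the region of $\mathcal A_Y$ containing the region $C$. Let $\mathcal A^X$ be the restriction of $\mathcal A$ to a flat $X$. Define the *cut arrangement* in $X$ by
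$$\mathcal K^X=\{Y\in\mathcal A^X:\ X\text{ is not the span of a face of }B_Y\}.$$
For $H\in\mathcal A$, the regions of $\mathcal K^H$ are Reading's *shards* in $H$ [R2].

For a region $C$, we use the following notation.

- $F(C)$ is the intersection of the descent facets of $C$, with $F(B)=B$.
- $X(C)$ is the span of $F(C)$.
- $\Gamma(C)$ is the intersection of the shards containing the descent facets of $C$, with $\Gamma(B)=V$.

Our only hypothesis is the following (compare the bisimplicial fans of [R1]).

> **(S)** For every region $C$, the face $F(C)$ has codimension $\operatorname{des}C$ and lies in no facet of $C$ other than the descent facets.

If $\mathcal A$ is simplicial, then (S) holds for every $B$.

For $\mathcal C\subseteq\mathcal A^X$, put $\nu(\mathcal C)=|\mu_{\mathcal C}(\bot,X)|$ if $\bot$ is a flat of $\mathcal C$, and $\nu(\mathcal C)=0$ otherwise.

**Theorem 1.** *Let $\mathcal A$ be any simplicial arrangement and $B$ any region, or more generally assume (S). Let $\mathfrak h$ be any generic halfspace.*

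**(a)** *We have*
$$P_{\mathcal A}(z)=\sum_{C:\ \Gamma(C)\subseteq\mathfrak h}z^{\operatorname{des}C}=\sum_X\nu(\mathcal K^X)\,z^{\operatorname{codim}X}.$$

**(b)** *For each flat $X$, exactly $\nu(\mathcal K^X)$ regions satisfy $X(C)=X$ and $\Gamma(C)\subseteq\mathfrak h$. In particular, this number does not depend on $\mathfrak h$.*

**(c)** *Formula (1) holds if and only if the regions in $\mathfrak h$ form an upper set. In that case, $\Gamma(C)\subseteq\mathfrak h$ if and only if $C\subseteq\mathfrak h$.*

By (c), Theorem A is a special case of (a), with the same regions in the sum. Example 7 gives a simplicial arrangement that is not even combinatorially equivalent to a sharp one.

**Theorem 2.** *For all $n\ge2$ and $0\le k\le n$, the polynomial $P_{\mathcal D_{n,k}}$ is real-rooted. Consequently, $P_{\mathcal A}$ is real-rooted for every finite real reflection arrangement.*

The second assertion follows from the first, the cases settled in [BHS], and the identity $P_{\mathcal A\times\mathcal A'}=P_{\mathcal A}P_{\mathcal A'}$. We do not settle the broader conjecture of [BHS] that real-rootedness holds for all simplicial arrangements.

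## 2. Regions and cut arrangements

Assume (S) throughout this section.

For a face $F$, let $F^\uparrow$ be the region containing $F$ that is separated from $B$ by every hyperplane containing $F$. It is the greatest region containing $F$ in the weak order.

If $F$ is a face of $C$, then $C_{\operatorname{span}F}$ is cut out by the walls of $C$ containing $F$. Hence $F^\uparrow=C$ exactly when all facets of $C$ containing $F$ are descent facets. By (S),
$$\{F:F^\uparrow=C\}=[F(C),C]\quad\text{is a Boolean lattice of rank }\operatorname{des}C.\tag{2}$$

For faces $G\subseteq F$ and $Y=\operatorname{span}G$, we have
$$G^\uparrow=F^\uparrow\iff F\subseteq G^\uparrow\iff F\subseteq-B_Y.\tag{3}$$
The first equivalence holds because every hyperplane containing $F$ contains $G$. The second holds because $F$ and $G^\uparrow$ lie on the same side of every hyperplane not containing $G$.

**Lemma 3.** *For each flat $Y$, the pair $(\mathcal A_Y,B_Y)$ satisfies (S). Its cut arrangement in a flat $X\supseteq Y$ is $(\mathcal K^X)_Y=\{Z\in\mathcal K^X:Z\supseteq Y\}$.*

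*Proof.* Choose a face $G$ spanning $Y$. Each region of $\mathcal A_Y$ is $C_Y$ for a unique region $C\supseteq G$. Its faces correspond, preserving spans, to the faces of $C$ containing $G$. Its descent facets correspond to some $j$ descent facets of $C$. By (2), these meet in codimension $j$, and their intersection lies in no other facet. This proves (S). The second statement is immediate from the definition. ∎

For simplicial arrangements, Reading proved that $C\mapsto\Gamma(C)$ is a bijection onto the intersections of shards, taking descent number to codimension [R2, Propositions 4.7 and 5.1]. The next two results give a direct proof, under (S), of the flat-by-flat form that we need.

**Proposition 4.** *Let $X$ be a flat and $\Gamma$ a region of $\mathcal K^X$. There is exactly one region $C$ of $\mathcal A$ with $X(C)=X$ and $F(C)\subseteq\Gamma$. Moreover, $C\le F^\uparrow$ for every face $F\subseteq\Gamma$ spanning $X$.*

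*Proof.* Call the faces spanning $X$ *cells*. For distinct cells $F,F'$ sharing a facet $G$, draw an arrow $F\to F'$ if $G^\uparrow=F^\uparrow$.

*Components.* Let $Y=\operatorname{span}G$. The set $X\cap B_Y$ is a face of $B_Y$. It equals $Y$ if $Y\in\mathcal K^X$, and otherwise it is a halfspace of $X$ bounded by $Y$. By (3), no arrow crosses $Y$ in the first case. In the second case, any two cells adjacent across $Y$ are joined by exactly one arrow, pointing from $X\cap(-B_Y)$ to $X\cap B_Y$. Therefore the connected components of the graph correspond to the regions of $\mathcal K^X$.

*Acyclicity.* If $F\to F'$, then $F'^\uparrow$ contains $G$, so $F'^\uparrow\le G^\uparrow=F^\uparrow$. The inequality is strict, since a region has at most one face spanning $X$.

*Local confluence.* Suppose $F\to F_1$ and $F\to F_2$ across distinct facets $G_1,G_2$. By (2), the face $G=G_1\cap G_2$ has codimension two in $F$, and $G^\uparrow=F^\uparrow$. Put $Z=\operatorname{span}G$. By (3),
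$$F\subseteq-B_Z\subseteq-B_Y\qquad\text{for every }Y\in\mathcal A^X\text{ containing }Z.$$
So every such $Y$ carries arrows, and they point away from the side containing $F$.

The cells containing $G$ form a cycle, like the regions of a line arrangement in the plane $X/Z$. Each of the two paths in this cycle from $F$ to the opposite cell crosses every such $Y$ once. Both paths are therefore directed. They begin with $F\to F_1$ and $F\to F_2$, so some cell is reachable from both $F_1$ and $F_2$.

Newman's lemma [N] says that each component of a finite, acyclic, locally confluent directed graph has a unique sink, reachable from all its vertices. By (2), a cell $F$ is a sink exactly when $F=F(F^\uparrow)$. This proves the first assertion. The second follows because $F^\uparrow$ decreases along arrows. ∎

**Lemma 5.** *The region of $\mathcal K^{X(C)}$ containing $F(C)$ is $\Gamma(C)$.*

*Proof.* We first show that $H\in\mathcal A$ is a wall of $B$ if and only if $\mathcal K^H=\varnothing$. The forward implication is clear.

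Suppose $\mathcal K^H=\varnothing$, and let $F$ be the sink among the cells of $H$. The direction of an arrow depends only on the hyperplane it crosses, so every facet of $-F$ carries an outgoing arrow. By (2), the intersection $\bot$ of these facets satisfies $(-F)^\uparrow=\bot^\uparrow=-B$. (If $-F$ has no facets, it equals $\bot$.) Thus $H$ is a wall of $B$.

Applying this to localizations, using Lemma 3, gives for every flat $Y\subseteq H$
$$H\text{ is a wall of }B_Y\iff\text{no member of }\mathcal K^H\text{ contains }Y.\tag{4}$$

Now let $X=X(C)$, and let $H_1,\dots,H_j$ be the descent walls of $C$. They are the walls of $C_X=-B_X$. By (4), no member of any $\mathcal K^{H_i}$ contains $X$.

Let $Y\in\mathcal A^X$. If a face of $B_Y$ spans $X$, then the walls containing that face are $H_1,\dots,H_j$. Conversely, if all $H_i$ are walls of $B_Y$, then they cut out a face spanning $X$, because $B_Y$ is simplicial by (S) applied to $-B_Y$. So (4) gives
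$$\mathcal K^X=\{X\cap Z:\ Z\in\mathcal K^{H_1}\cup\dots\cup\mathcal K^{H_j}\}.$$
The inequalities defining the $j$ shards therefore restrict on $X$ to those defining the region of $\mathcal K^X$ that contains $F(C)$. ∎

## 3. Proof of Theorem 1

Write $r(\mathcal C)$ for the number of regions of $\mathcal C$.

**Lemma 6.** *For every $\mathcal C\subseteq\mathcal A^X$,*
$$\sum_{Y\subseteq X}\mu(\bot,Y)\,r(\mathcal C_Y)=\nu(\mathcal C)=\#\{\text{regions of }\mathcal C\text{ contained in }\mathfrak h\},$$
*where $Y$ runs over flats of $\mathcal A$.*

*Proof.* Zaslavsky's theorem [Z] gives $r(\mathcal C_Y)=\sum_{Z\supseteq Y}|\mu_{\mathcal C}(Z,X)|$, summed over flats $Z$ of $\mathcal C$. Each such $Z$ is a flat of $\mathcal A$. The sum $\sum_{Y\subseteq Z}\mu(\bot,Y)$ is $1$ for $Z=\bot$ and $0$ otherwise. This proves the first equality.

If $\bot$ is a flat of $\mathcal C$, the second equality is the Greene–Zaslavsky theorem that a generic halfspace contains $|\mu_{\mathcal C}(\bot,X)|$ regions [GZ, Theorem 3.2]; the case $X=\bot$ is trivial. Otherwise, every region of $\mathcal C$ contains a flat of $\mathcal A$ other than $\bot$, so none lies in $\mathfrak h$. ∎

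By Proposition 4 and Lemma 5, the map $C\mapsto(X(C),\Gamma(C))$ is a bijection from regions of $\mathcal A$ to pairs consisting of a flat $X$ and a region of $\mathcal K^X$. Also $\operatorname{des}C=\operatorname{codim}X(C)$. Lemma 6 now gives (b) and the second equality in (a).

By (2),
$$\sum_F(z-1)^{\operatorname{codim}F}=\sum_Cz^{\operatorname{des}C}.$$
Apply this identity and the bijection to $\mathcal A_Y$, as Lemma 3 permits. Grouping both sides by flats gives
$$\sum_{X\supseteq Y}r\big((\mathcal A^X)_Y\big)(z-1)^{\operatorname{codim}X}=\sum_{X\supseteq Y}r\big((\mathcal K^X)_Y\big)z^{\operatorname{codim}X}.$$
Multiply by $\mu(\bot,Y)$ and sum over $Y$. By Lemma 6, the left side becomes $P_{\mathcal A}(z)$ and the right side becomes $\sum_X\nu(\mathcal K^X)z^{\operatorname{codim}X}$. This proves (a).

For (c), suppose the regions in $\mathfrak h$ form an upper set, and let $C\subseteq\mathfrak h$. Every cell $F\subseteq\Gamma(C)$ satisfies $F^\uparrow\ge C$, so $F\subseteq F^\uparrow\subseteq\mathfrak h$. Thus $C\subseteq\mathfrak h$ implies $\Gamma(C)\subseteq\mathfrak h$. By Lemma 6 and (a), each condition holds for exactly $|\mu(\bot,V)|=P_{\mathcal A}(1)$ regions. The two conditions are therefore equivalent, and (1) follows.

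Conversely, assume (1) and differentiate it at $z=1$. By Lemma 6, the left side counts the codimension-one faces $G\subseteq\mathfrak h$. The right side counts those with $G^\uparrow\subseteq\mathfrak h$. So $G\subseteq\mathfrak h$ implies $G^\uparrow\subseteq\mathfrak h$ for these faces. If $D$ covers $C\subseteq\mathfrak h$, then $D=(C\cap D)^\uparrow\subseteq\mathfrak h$. ∎

**Example 7 (no sharp realization).** Consider the following 14 planes in $\mathbb R^3$, taken from the crystallographic family of [CH]:
$$w=0,\qquad x=iw\ \ (0\le i\le3),\qquad y=iw\ \ (0\le i\le2),$$
$$x+y=iw\ \ (1\le i\le4),\qquad 2x+y=iw\ \ (i=3,4).$$
Projectively, there are $11,12,4,2$ points of multiplicity $2,3,4,5$, respectively. This gives 29 vertices and 84 edges, hence 56 regions. Since $3\cdot56=2\cdot84$, the arrangement is simplicial, and Theorem 1 applies. Its polynomial is $z^3+26z^2+15z$.

In a sharp arrangement, two planes whose intersection lies on no third plane must be perpendicular. The plane $2x+y=3w$ meets each of $y=0$, $y=2w$ and $x=3w$ in such a line. These three planes have independent normals, and no nonzero vector is perpendicular to all three normals. Hence no arrangement with this intersection lattice is sharp.

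**Example 8 (not simplicial).** Delete $x_1=x_4$ from the braid arrangement in $\mathbb R^4$, and take $B=\{x_1\le\dots\le x_4\}$. The only non-simplicial regions are $\{x_2\le x_1\le x_3,\ x_2\le x_4\le x_3\}$ and its negative. Each has exactly two descent facets, and they are adjacent. So (S) holds. Here $P_{\mathcal A}=z^3+3z^2$.

## 4. Proof of Theorem 2

We use a partial-sum recursion of the kind introduced by Savage and Visontai [SV]. The main work is to show that two steps of it produce a sequence with an interlacing property, which all later steps preserve.

### 4.1 Small cases

Rank at most 3 is covered by [BHS, §9]. For $k=0$ and $4\le n\le7$, the polynomials are listed in [BHS, §7]. The table gives the signs of $P_{\mathcal D_{n,0}}/z$ at $0,-\frac15,-\frac12,-1,-10,-100,-\infty$. Each row has $n-1$ sign changes.

| $n$ | $P_{\mathcal D_{n,0}}/z$ | signs |
|---|---|---|
| 4 | $z^3+20z^2+20z+4$ | $+,+,-,+,+,-,-$ |
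| 5 | $z^4+76z^3+216z^2+116z+11$ | $+,-,-,+,-,+,+$ |
| 6 | $z^5+262z^4+1732z^3+2072z^2+632z+26$ | $+,-,+,-,+,+,-$ |
| 7 | $z^6+862z^5+11824z^4+28064z^3+18404z^2+3158z+57$ | $+,-,+,-,+,-,+$ |

Put $M=n-1$. From now on, either $k\ge1$ and $M\ge3$, or $k=0$ and $M\ge7$.

### 4.2 A recursion

Let $W_m$ be the set of signed permutations $w_1\cdots w_m$ in which every right-to-left maximum of $|w_1|\cdots|w_m|$ carries a minus sign. Put $d(w)=\#\{1\le i<m:w_i>w_{i+1}\}$. We use three facts from [BHS, §§6–8], which build on [BW]. Square brackets denote indicators.

1. $P_{\mathcal D_{n,n}}=\sum_{w\in W_n}z^{d(w)+[w_1<0]}$.
2. $P_{\mathcal D_{n,0}}=\sum z^{d(w)+[w_1+w_2<0]}$, summed over $w\in W_n$ with $|w_1|\ne n$ and an even number of minus signs.
3. $P_{\mathcal D_{n,k}}$ is an affine function of $k$.

The possible first letters in $W_m$ are $m-1,\dots,1,-1,\dots,-m$. A *row of level $m$* is a sequence
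$$v=(x_1,\dots,x_{m-1}\mid y_1,\dots,y_m),$$
viewed as a function on these letters in this order. Its *value* is $\sum_{w\in W_m}v(w_1)z^{d(w)}$.

For a sequence $e=(e_1,\dots,e_N)$ and $0\le l\le N$, put
$$S_l(e)=z(e_1+\dots+e_l)+e_{l+1}+\dots+e_N.$$
Then $S_l-S_{l-1}=(z-1)e_l$ and $S_N=zS_0$. Define a row $v'$ of level $m-1$ by
$$x'_a=S_a(v),\qquad y'_a=S_{m-1+a}(v).$$

The rows $v$ and $v'$ have the same value. Indeed, $w\in W_m$ is specified freely by its first letter and by the signed standardization of $w_2\cdots w_m$, which lies in $W_{m-1}$. If the standardization starts with $m-1-a>0$, then $w_1>w_2$ for exactly the first $a$ possible letters $w_1$. If it starts with $-a$, this holds for exactly the first $m-1+a$.

We claim that $P_{\mathcal D_{n,k}}$ is the value of the row $v$ of level $M$ given by
$$x_a=M-a+(a+k)z,\qquad y_a=(M-a+k)z+az^2.\tag{5}$$
By fact 3, it suffices to check $k=n$ and $k=0$.

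For $k=n$, apply the recursion to the row $(1,\dots,1\mid z,\dots,z)$ of level $n$.

For $k=0$, the sign of $w_1$ is forced by parity, and $|w_1|$ ranges over $1,\dots,M$. The weight $z^{[w_1>w_2]+[w_1+w_2<0]}$ is $z$ if $|w_1|>|w_2|$. Otherwise it is $1$ for $w_2>0$ and $z^2$ for $w_2<0$. If the standardization starts with $\pm j$, exactly $j$ choices have $|w_1|<|w_2|$. This gives (5).

### 4.3 Four elementary tools

Let $\mathbb H$ be the open upper half-plane. For fixed $z\in\mathbb H$, call a sequence of nonzero complex numbers *ordered* if it has arguments
$$\theta_1\le\dots\le\theta_N\le\theta_1+\operatorname{Arg}z.$$
For real polynomials, write $f\prec g$ if $\operatorname{Im}\big(g(z)\overline{f(z)}\big)>0$ throughout $\mathbb H$. This relation is preserved when both sides are multiplied by $z$. It is not transitive, and a chain asserts only its consecutive relations.

**(T1)** *If $e$ is ordered, so is $(S_0(e),\dots,S_N(e))$.*

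Put $e_{N+i}=ze_i$, so that $S_l=e_{l+1}+\dots+e_{l+N}$. The numbers $e_l,\dots,e_{l+N}$ lie, in order of argument, in a sector of angle $\operatorname{Arg}z<\pi$. So the sums are nonzero. Passing from $S_{l-1}$ to $S_l$ replaces the first of these numbers by the last, which cannot decrease the argument. The total increase is $\operatorname{Arg}z$.

**(T2)** *Let $f,U$ be real polynomials with positive leading coefficients, $\deg f=\deg U+1$ and $f(1)>0$. Suppose all zeros $\tau_1>\tau_2>\cdots$ of $U$ are simple and negative, and $(-1)^jf(\tau_j)\ge0$ for all $j$. Then, for all $c>0$,*
$$f-c(z-1)U\prec f\prec f+c(z-1)U.$$

The function $f/((z-1)U)$ is a real constant plus simple fractions with nonnegative residues, and its residue at $1$ is positive. So its imaginary part is negative on $\mathbb H$, which is the assertion.

**(T3)** *If $f_0\prec f_1\prec\dots\prec f_j=zf_0$ and all $f_i(1)>0$, then $(f_i(z))_i$ is ordered for each $z\in\mathbb H$.*

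The function $\sum_i\operatorname{Arg}(f_i/f_{i-1})-\operatorname{Arg}z$ is continuous on $\mathbb H$, takes values in $2\pi\mathbb Z$, and tends to $0$ as $z\to1$. Hence it vanishes.

**(T4)** *Let nonzero numbers $c_i$ have nondecreasing arguments in a sector of angle less than $\pi$. If $\lambda_i>0$ and the $t_i>0$ are nondecreasing, then $\arg\sum\lambda_ic_i\le\arg\sum t_i\lambda_ic_i$.*

The second sum times the conjugate of the first has imaginary part $\sum_{i<j}\lambda_i\lambda_j(t_j-t_i)\operatorname{Im}(c_j\bar c_i)\ge0$.

A row of level 1 has one entry, equal to its value. Subsequences of ordered sequences are ordered. So by (T1), the following claim implies that $P_{\mathcal D_{n,k}}$ has no zero in $\mathbb H$, and hence proves Theorem 2.

**Claim.** *For $v$ as in (5), the row $v''$ is ordered for every $z\in\mathbb H$.*

### 4.4 A formula for $v''$

Put $\langle a\rangle_i=\binom{a+i-1}{i}$. Say that a block $(e_1,\dots,e_N)$ has *controls* $(c_0,\dots,c_r)$ if
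$$e_a=\frac1{\langle N+1\rangle_r}\sum_{i=0}^r\langle a\rangle_i\langle N+1-a\rangle_{r-i}\,c_i.$$
Counting weakly increasing sequences of length $r+1$ in $\{1,\dots,N\}$ whose $(i+1)$st term is at most $a$ gives
$$\sum_{b=1}^a\langle b\rangle_i\langle N+1-b\rangle_{r-i}=\sum_{l=i+1}^{r+1}\langle a\rangle_l\langle N-a\rangle_{r+1-l}.$$
The same identity holds for the complementary ranges $b>a$ and $l\le i$. The total number of sequences is $\langle N\rangle_{r+1}=\frac N{r+1}\langle N+1\rangle_r$.

These identities give the following rule. Suppose the two blocks of a row of level $m$ have controls $(c_i)$ and $(d_i)$, and put
$$u=\big((m-1)c_0,\dots,(m-1)c_r,\ md_0,\dots,md_r\big).$$
Then, up to the common factor $1/(r+1)$, the blocks of the next row have controls $(S_0(u),\dots,S_{r+1}(u))$ and $(S_{r+1}(u),\dots,S_{2r+2}(u))$.

Put $p=M-2$, $q=M-1$ and $s=p+q$. The row (5) has controls with $r=1$, for which
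$$u=\big(q(M+kz),\ \ q(M+k)z,\ \ M(M+k)z,\ \ Mz(k-1+(M+1)z)\big).$$
Define
$$Y_l=S_l(u)\quad(0\le l\le4),\qquad Z_l=S_l(pY_0,pY_1,pY_2,qY_2,qY_3,qY_4)\quad(0\le l\le6).$$
Up to a positive factor in each block, the entries of $v''$ are
$$x''_a=\sum_{i=0}^3\lambda_i(a)Z_i,\qquad y''_a=\sum_{i=0}^3\lambda_i(a)Z_{3+i},\qquad\lambda_i(a)=\langle a\rangle_i\langle N+1-a\rangle_{3-i}.\tag{6}$$
Here $N=M-3$ in the first block and $N=M-2$ in the second. For $1\le a<N$,
$$t_i:=\frac{\lambda_i(a+1)}{\lambda_i(a)}=\frac{a+i}{a}\cdot\frac{N-a}{N-a+3-i}\quad\text{is strictly increasing in }i.\tag{7}$$

Explicitly, $Y_4=zY_0$ and $Y_i=z\ell_i$ for $i=1,2,3$, where
$$\begin{aligned}
Y_0&=Mq(1+z)^2+2Mz^2+(4M-2)kz,\\
\ell_1&=3Mq+(3M-1)k+(M^2+M+qk)z,\\
\ell_2&=2M(q+k)+2(M^2+qk)z,\\
\ell_3&=M(p+k)+(3M^2+(3M-2)k)z.
\end{aligned}$$
Each $\ell_{i+1}-\ell_i$ is a positive multiple of $z-1$, so the zeros $\rho_i$ of $\ell_i$ satisfy $\rho_1<\rho_2<\rho_3<0$.

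Put $L=p\ell_1+s\ell_2+q\ell_3$, and put $Q_i=Z_i/z$ for $1\le i\le5$. The $Q_i$ are quadratics with positive coefficients, and
$$Z_0=(p+qz)Y_0+zL,\qquad Q_1=sY_0+L,\qquad Q_5=sY_0+zL.$$

### 4.5 The middle controls

We show that
$$Z_1\prec Z_2\prec Z_3\prec Z_4\prec Z_5.\tag{8}$$
The successive differences of the $Q_i$ are $z-1$ times $p\ell_1,p\ell_2,q\ell_2,q\ell_3$. By (T2), it suffices to show that $Q_1(\rho_1)$, $Q_3(\rho_2)$ and $Q_5(\rho_3)$ are negative. Using $Y_i(\rho_i)=0$, $Y_l-Y_{l-1}=(z-1)u_l$ and $Y_4=zY_0$, we obtain
$$\begin{aligned}
\frac{Q_1(\rho_1)}{1-\rho_1}&=-sqk(1-\rho_1)-q(2M-1)(M+k),\\
\frac{Q_3(\rho_2)}{1-\rho_2}&=q\Big(s\big(M+(M+2k)\rho_2\big)+p(M+k)\rho_2-M(M+k)\Big),\\
\frac{Q_5(\rho_3)}{1-\rho_3}&=-sM(k-1)(1-\rho_3)+p(2M-1)(M+k)\rho_3.
\end{aligned}$$

The first expression is negative. Since $\rho_2\le-q/M$, the second is at most $q(s-M^2)<0$. The third is negative for $k\ge1$. For $k=0$ it equals $-(2M-1)(M^2-8M+10)/3$, which is negative for $M\ge7$. This proves (8).

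### 4.6 Proof of the Claim for $k\ge1$

Write $L=\alpha+\beta z$ and $\eta=\alpha/\beta$. Then
$$\beta=M(8M^2-10M-2)+kq(8M-10),\qquad\beta-\alpha=M(12M-16)-4pk.$$
Since $k\le M+1$ and $M\ge3$,
$$0<1-\eta\le\frac{12M-16}{8M^2-10M-2}\le\frac3{2M}\le\frac12.$$
Therefore
$$Y_0(-\eta)\le\frac{9q}{4M}+2M\eta-(4M-2)\eta\le\frac{9q}{4M}-q<0.$$
So $Y_0$ has zeros $\tau_2<-\eta<\tau_1<0$. Since $Z_0(\tau_j)=\tau_jL(\tau_j)$, we get $Z_0(\tau_1)<0<Z_0(\tau_2)$.

Now $Z_1=Z_0+p(z-1)Y_0$ and $Q_5=Z_0-q(z-1)Y_0$. Thus (T2) gives $Z_0\prec Z_1$ and $Z_5\prec Z_6=zZ_0$. By (8) and (T3), the sequence $(Z_0,\dots,Z_6)$ is ordered. By (6), (7) and (T4), so is $v''$.

### 4.7 Proof of the Claim for $k=0$

Here $Y_0$ has nonreal zeros, so the two ends need a different argument. Divide all of $Y_i,\ell_i,L,Z_i,Q_i$ by $M$. Then
$$Y_0=q(1+z)^2+2z^2,\qquad L=q(8M-14)+(8M^2-10M-2)z,$$
$$Z_0=pq+q(11M-19)z+(11M^2-15M-2)z^2+(M^2-1)z^3.$$

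**Step 1: $Z_1\prec Z_3\prec Z_5$.** We have
$$Q_3=Q_1+p(z-1)(\ell_1+\ell_2)=Q_5-q(z-1)(\ell_2+\ell_3).$$
The zero $-5q/(3M+1)$ of $\ell_1+\ell_2$ lies in $[\rho_1,-1]$. The zero $-(3M-4)/(5M)$ of $\ell_2+\ell_3$ lies in $[-\frac35,\rho_3]$. Moreover,
$$Q_1(-1)=10-8M<0,\qquad25\,Q_5(-\tfrac35)=-40M^2+256M-270<0.$$
By §4.5 and convexity, $Q_1$ is negative on the first interval and $Q_5$ is negative on the second. Now apply (T2).

**Step 2: the ends.** Let $R$ be $x''_1$ in (6) without its $Z_0$ term. Let $R^*$ be $y''_{M-2}$ without its $Z_6$ term. Expanding the differences $Z_l-Z_{l-1}$ gives
$$\begin{aligned}
R&=\tbinom p2Z_1+(p-1)Z_2+Z_3=\tbinom q2\big(Z_0+(z-1)U\big),\\
R^*&=Z_3+pZ_4+\tbinom q2Z_5=\tbinom M2\,z\big(Z_0-(M+1)(z-1)U^*\big),
\end{aligned}$$
where
$$U=pq+2(M^2-2)z+(M^2+M+2)z^2,\qquad U^*=q+2Mz+qz^2.$$
For $M\ge7$ we have the following values and signs.

| $z$ | $Z_0$ | $U$ | $U^*$ |
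|---|---|---|---|
| $-3$ | $40M^2-48M-46>0$ | $4M^2+6M+32>0$ | $4M-10>0$ |
| $-1$ | $12M-18>0$ | $8-2M<0$ | $-2<0$ |
| $-\frac pM$ | $\frac{p(-4M^3+6M^2+4)}{M^3}<0$ | $\frac{p(-2M^2+4M-4)}{M^2}<0$ | $\frac{-2M^2+8M-4}{M^2}<0$ |
| $-\frac13$ | $\frac{-40M^2+144M-122}{27}<0$ | $\frac{4M^2-26M+32}{9}>0$ | $\frac{4M-10}{9}>0$ |

The three zeros of $Z_0$ lie in $(-\infty,-3)$, $(-1,-\frac pM)$ and $(-\frac13,0)$. Each of $U,U^*$ has one zero in $(-3,-1)$, where $Z_0>0$, and one in $(-\frac pM,-\frac13)$, where $Z_0<0$. Hence (T2) gives $Z_0\prec R$ and $R^*\prec Z_6$.

By linearity, (8) and Step 1 give $R\prec Z_3\prec R^*$. By (T3), the sequence $(Z_0,R,Z_3,R^*,Z_6)$ is ordered.

**Step 3: the entries.** Fix $z\in\mathbb H$, and choose all arguments within $\pi$ of $\arg Z_3$. By (8) and Step 1, the numbers $Z_1,Z_2,Z_3$ have increasing arguments in a sector of angle less than $\pi$.

Write $x''_a=\lambda_0(a)Z_0+R_a$, so that $R_1=R$. By (7) and (T4), $\arg R\le\arg R_a\le\arg Z_3$. Step 2 then gives
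$$\arg Z_0\le\arg x''_a\le\arg R_a\le\arg Z_3.$$
For $a<N$ we have
$$x''_{a+1}=t_0x''_a+T_a,\qquad T_a=\sum_{i=1}^3(t_i-t_0)\lambda_i(a)Z_i.$$
By (7) and (T4) again, $\arg R_a\le\arg T_a\le\arg Z_3$. Therefore $\arg x''_a\le\arg x''_{a+1}$.

For the second block, use the symmetry $\lambda_i(N+1-a)=\lambda_{3-i}(a)$. The same argument applies with orientation reversed and with $(Z_6,Z_5,Z_4,Z_3,R^*)$ in place of $(Z_0,Z_1,Z_2,Z_3,R)$. It shows that the arguments of the $y''_a$ are nondecreasing and lie in $[\arg Z_3,\arg Z_6]$.

Thus $v''$ is ordered. This proves the Claim and Theorem 2. ∎

## References

[Ba] J. Bastidas, *The polytope algebra of generalized permutahedra*, Algebr. Comb. 4 (2021).

[BHS] J. Bastidas, C. Hohlweg, F. Saliola, *The primitive Eulerian polynomial*, Combinatorial Theory 4 (2024). Section numbers refer to arXiv:2306.15556.

[BW] A. Björner, M. Wachs, *Geometrically constructed bases for homology of partition lattices of types A, B and D*, Electron. J. Combin. 11(2) (2004).

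[CH] M. Cuntz, I. Heckenberger, *Finite Weyl groupoids of rank three*, Trans. Amer. Math. Soc. 364 (2012).

[EMR] R. Ehrenborg, S. Morel, M. Readdy, *A generalization of combinatorial identities for stable discrete series constants*, arXiv:1912.00506.

[GZ] C. Greene, T. Zaslavsky, *On the interpretation of Whitney numbers through arrangements of hyperplanes, zonotopes, non-Radon partitions, and orientations of graphs*, Trans. Amer. Math. Soc. 280 (1983).

[N] M. H. A. Newman, *On theories with a combinatorial definition of "equivalence"*, Ann. of Math. 43 (1942).

[R1] N. Reading, *Lattice congruences, fans and Hopf algebras*, J. Combin. Theory Ser. A 110 (2005).

[R2] N. Reading, *Noncrossing partitions and the shard intersection order*, J. Algebraic Combin. 33 (2011); arXiv:0909.3288.

[SV] C. D. Savage, M. Visontai, *The s-Eulerian polynomials have only real roots*, Trans. Amer. Math. Soc. 367 (2015).

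[Z] T. Zaslavsky, *Facing up to arrangements: face-count formulas for partitions of space by hyperplanes*, Mem. Amer. Math. Soc. 154 (1975).
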